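\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\Qq{\mathcal{Q}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Nn{\mathcal{N}}
\newcommand\Ii{\mathcal{I}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Aa{\mathcal{A}}
\newcommand\Li{\mathrm{Li}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\ind{\mathrm{ind}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Bounded gaps between primes with prescribed primitive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fix $m$, and let $\Qq$ be any finite set of primes, each large enough in terms of $m$. Prescribe arbitrarily, for each $i\le m$, which elements of $\Qq$ are to be primitive roots for the $i$th prime in a run of $m$ consecutive primes. We show that infinitely many runs of diameter $O(e^{3.81m})$ follow this prescription. The bound is independent of $\Qq$, and the proof uses no form of the Riemann Hypothesis. Using the recently proved Riemann Hypothesis for Dedekind zeta functions, we also show that any $r$ integers other than $0$ and $-1$ that satisfy the local condition of Baker and Pollack are all primitive roots for every prime in infinitely many runs of $m$ consecutive primes, of diameter $O(2^rr^3e^{4.01m})$.
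\end{abstract}

\section{Introduction}

Artin's conjecture of 1927 predicts that an integer $g$, other than $-1$ or a square, is a primitive root for infinitely many primes. Hooley \cite{hooley} deduced this from the Riemann Hypothesis for the Dedekind zeta functions of all number fields (GRH), and Matthews \cite{matthews} extended the deduction to several simultaneous primitive roots. Without GRH, Gupta and Ram Murty \cite{GM} and Heath-Brown \cite{HB} found finite sets that must contain a $g$ for which the conjecture is true.

Pollack \cite{pollack} brought the Maynard--Tao sieve \cite{maynard} into the subject. He showed on GRH that each such $g$ is a primitive root for all the primes in infinitely many runs of $m$ consecutive primes of diameter $O_m(1)$. Baker and Pollack \cite{BP} then gave an unconditional theorem for sets $\Qq=\{q_1,\dots,q_r\}$ of multiplicatively independent integers such that
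\[\tag{$*$}\parbox{0.8\linewidth}{no product of an odd number of terms from the list $-3,q_1,\dots,q_r$ is a square.}\]
If $r\ge\exp(Cm)$, they found infinitely many runs of $m$ consecutive primes in which each prime has \emph{some} element of $\Qq$ as a primitive root. Their runs have diameter at most $\mathfrak f\exp(C'm)$, where $\mathfrak f$ is the conductor of $\Q(\sqrt{q_1},\dots,\sqrt{q_r})$ and $C,C'$ are absolute constants.

The background changed in 2026. A preprint of OpenAI \cite{OA1} proves that there are infinitely many primes with any admissible primitive root, and a companion \cite{OA2} treats several prime bases at once, given inputs from the first. Since then GRH itself has been proved; see \cite[Theorem 1.1]{ERH}, and \cite[\S5]{SF} for a report of a formally verified proof. So Pollack's theorem, which concerns one base behaving in the same way at all $m$ primes, is now unconditional.

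Our first theorem controls every element of an arbitrarily large set of bases, separately at each prime of the run. An integer of either sign is called \emph{$z$-smooth} if it has no prime factor exceeding $z$.

\begin{thm}\label{thm:main}
For each natural number $m$, there are integers
\[ 0=b_1<b_2<\dots<b_m\ll e^{3.81m} \]
and a number $z$ with the following property. Let $\Qq$ be any finite set of nonzero integers such that
\[\tag{$\dagger$}\parbox{0.8\linewidth}{no product of one or more distinct elements of $\Qq$ is a square times a $z$-smooth integer,}\]
and let $\Qq_1,\dots,\Qq_m$ be any subsets of $\Qq$. Then there are infinitely many $n$ for which $n+b_1,\dots,n+b_m$ are consecutive primes and, for each $j$, every element of $\Qq_j$ is a primitive root modulo $n+b_j$, while every other element of $\Qq$ is a quadratic residue modulo $n+b_j$. The implied constant is absolute.
\end{thm}

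\begin{remark}
Every finite set of primes exceeding $z$ satisfies ($\dagger$). So every $r\times m$ table of answers to the question ``is $q$ a primitive root modulo $p$?'' occurs, for any $r$ large primes $q$, along one fixed constellation of consecutive primes $p$. For comparison, Stadlmann's bound \cite{stadlmann} for the diameter of $m$ primes subject to no condition at all is $O(e^{3.8075m})$.
\end{remark}

The proof of Theorem \ref{thm:main} uses none of the results of 2026. Two things stand in the way of such a statement. The sieve does not say which members of a tuple are prime, and the method of Gupta and Ram Murty does not say which bases fail. We show that each compatible system of congruence conditions leads to one of countably many outcomes. The Baire category theorem then gives one outcome that persists however the congruences at large primes are chosen.

Some hypothesis like ($\dagger$) is necessary, as we show at the end of \S\ref{sec:main}. But if all of $\Qq$ is to consist of primitive roots, GRH lets us include the small bases.

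\begin{thm}\label{thm:all}
Let $\Qq$ be a set of $r\ge1$ integers, none equal to $0$ or $-1$, satisfying {\normalfont($*$)}. For each $m$, there are infinitely many runs of consecutive primes $p_1<\dots<p_m$, each having every element of $\Qq$ as a primitive root, with
\[ p_m-p_1\ll\min\{2^rr^3e^{4.01m},\,D(m)\}. \]
Here $D(m)$ depends only on $m$, and the implied constant is absolute.
\end{thm}

This strengthens the theorem of Baker and Pollack in several ways. ``Some element'' becomes ``every element'', the hypotheses of independence and of large $r$ are dropped, and the conductor disappears from the bound. Their conclusion follows by applying Theorem \ref{thm:all} to any one element of their set.

Condition ($*$) fails for some sets of simultaneous primitive roots, such as $\{5,-15\}$. If the primes need not be consecutive, a necessary condition is also sufficient.

\begin{thm}\label{thm:any}
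Let $\Qq$ be a set of $r\ge 1$ integers that are all primitive roots modulo one prime $p_0>3$. For each $m$, there are infinitely many tuples of primes $p_1<\dots<p_m$, each having every element of $\Qq$ as a primitive root, with $p_m-p_1\ll\exp(5\cdot3^rm)$. The implied constant is absolute.
\end{thm}

Theorems \ref{thm:all} and \ref{thm:any} depend on the recent proof of GRH, and only through Proposition \ref{prop:cheb}. Three questions are left open. Our $z$ is ineffective, and we do not obtain all patterns for a specified base such as $2$. We do not know whether $D(m)$ can be of size $\exp(O(m))$; ours is triply exponential. Finally, we cannot make the primes in Theorem \ref{thm:any} consecutive when ($*$) fails.

\subsection*{Notation}
Throughout, $\ell$ and $p$ denote primes, and $C_1,C_2,\dots$ are large absolute constants. For odd $\ell$ we put $\ell^*=(-1)^{(\ell-1)/2}\ell$, so that $\leg{\ell^*}{p}=\leg{p}{\ell}$ for odd $p$. If $p\nmid q$, then $\ind_p(q)$ is the index in $\F_p^\times$ of the subgroup generated by $q$. We call $q$ \emph{regular} at $p$ if $p\nmid q$ and $\ind_p(q)$ has no odd prime factor. For odd $p$, the primitive roots are exactly the regular quadratic nonresidues. The \emph{rank} of a set of nonzero integers is the largest size of a multiplicatively independent subset.

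\section{Preliminaries for the proof of Theorem \ref{thm:main}}

We start from a result of Ram Murty and Srinivasan \cite{MS}; see also \cite[Lemma 2.1]{BP}.

\begin{lem}\label{lem:MS}
Fix multiplicatively independent integers $q_1,\dots,q_t$. For $Y\ge1$, there are $O(Y^{1+1/t})$ primes $p$ modulo which they generate a group of order at most $Y$.
\end{lem}

The pigeonhole argument of \cite[\S3]{BP} turns this into a bound on ranks.

\begin{lem}\label{lem:rank}
Fix $\eta\in(0,1)$ and a finite set $\Qq$ of nonzero integers, and put $t=\lceil2/\eta\rceil$. For all but $O(x^{1-\eta/2})$ primes $p\le2x$, the set of $q\in\Qq$ for which $\ind_p(q)$ has a prime factor exceeding $x^\eta$ has rank less than $t^2$.
\end{lem}

\begin{proof}
For large $x$, at most $t$ primes $\ell>x^\eta$ divide $p-1$. If the rank is at least $t^2$, then some $t$ independent elements of $\Qq$ have index divisible by the same such $\ell$. They are $\ell$th powers modulo $p$, so they generate a group of order at most $2x^{1-\eta}$. Now apply Lemma \ref{lem:MS}, noting that $(1-\eta)(1+1/t)\le1-\eta/2$.
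\end{proof}

As in \cite{pollack}, Weil's bound lets us prescribe Legendre symbols to a large modulus.

\begin{lem}\label{lem:weil}
Let $\ell>16k^24^k$, let $h_1,\dots,h_k$ be distinct modulo $\ell$, and let $\sigma_1,\dots,\sigma_k\in\{\pm1\}$. There is an integer $a$ with $\leg{a+h_i}{\ell}=\sigma_i$ and $a+h_i\not\equiv1\pmod\ell$ for all $i$.
\end{lem}

\begin{proof}
Expanding the product and using Weil's bound gives
\[ \sum_{a\bmod\ell}\ \prod_{i=1}^k\left(1+\sigma_i\leg{a+h_i}{\ell}\right)\ge\ell-2^kk\sqrt\ell>2k\cdot2^k. \]
The $a$ for which some $a+h_i$ is $0$ or $1$ modulo $\ell$ contribute at most $2k\cdot2^k$. Any other $a$ with a nonzero term will do.
\end{proof}

The next lemma supplies the tuples for all three theorems. It avoids a factor of the conductor by allowing the members of the tuple to lie in different residue classes.

\begin{lem}\label{lem:tuple}
Let $\Qq$ be a set of $r\ge0$ nonzero integers. Let $\Gamma$ be the subgroup of $\Q^\times/\Q^{\times2}$ generated by $\Qq$ and $-3$, and let $\epsilon\colon\Gamma\to\{\pm1\}$ be a homomorphism. Let $k\ge2$, and let $V$ be $8$ times the product of the odd primes that are at most $2k$ or divide an element of $\Qq$. There are an integer $u$ and even integers $h_1<\dots<h_k$ such that, for each $i$,
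\begin{enumerate}
\item[\normalfont(1)] $u+h_i$ is coprime to $V$, and every prime $p\equiv u+h_i\pmod V$ has $\leg{q}{p}=\epsilon(q)$ for all $q\in\Qq\cup\{-3\}$;
\item[\normalfont(2)] $u+h_i\not\equiv1\pmod\ell$ for every prime $\ell>3$ dividing $V$.
\end{enumerate}
We can arrange that $h_k-h_1\ll2^rk(r+\log k)^3$, with an absolute implied constant. Alternatively, we can arrange that $h_k-h_1$ is bounded in terms of $k$ alone.
\end{lem}

\begin{proof}
The group $\Gamma$ lies in the subgroup $G$ of $\Q^\times/\Q^{\times2}$ whose basis consists of $-1$, $2$ and the $\ell^*$ for odd $\ell\mid V$. Each reduced class $a\bmod V$ defines a character $\chi_a$ of $G$, namely the Legendre symbol modulo any prime in that class. Let $G_\ell$ be generated by the basis elements of absolute value at most $\ell$, and put $\Gamma_\ell=\Gamma\cap G_\ell$. The restriction of $\chi_a$ to $G_\ell$ depends only on $a$ modulo $8$ and modulo the odd primes up to $\ell$. The eight reduced classes modulo $24$ give all eight characters of $G_3$, so we may choose $u\bmod24$ with $\chi_u=\epsilon$ on $\Gamma_3$.

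Begin with the $N$ candidates $h=24,48,\dots,24N$. Choose $u\bmod\ell$ for the primes $\ell>3$ dividing $V$, in increasing order. At each step discard those $h$ for which $u+h\equiv0$ or $1\pmod\ell$, and those for which $\chi_{u+h}\ne\epsilon$ on $\Gamma_\ell$.

If $\Gamma_\ell$ equals its predecessor, only the first reason for discarding applies. By averaging, we can then keep a proportion at least $1-2/\ell$ of the remaining candidates, and we can keep all of them if $\ell>2N$. Otherwise $\Gamma_\ell$ is twice as large as its predecessor, which happens at most $r$ times. In that case the second requirement prescribes $\leg{u+h}{\ell}$ for each remaining $h$. Each candidate then survives for at least $(\ell-3)/2$ choices of $u\bmod\ell$, so we can keep a proportion at least $\frac12(1-3/\ell)$. At the end, at least
\[ 2^{-r}N\left(1-\frac3{2N}\right)^r\prod_{3<\ell\le2N}\left(1-\frac3\ell\right)\gg\frac{N}{2^r(\log N)^3} \]
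candidates remain, provided $N\ge r+2$. Taking $N=\lceil C_12^rk(r+\log k)^3\rceil$ leaves at least $k$.

For the alternative bound we use the device of \cite{pollack}. Extend $\epsilon$ to $G$, and let $h_i=8iP$, where $P$ is the product of the odd primes up to $16k^24^k$. Choose $u\bmod24$ with $\chi_u=\epsilon$ on $G_3$. For each $\ell>3$ dividing $V$, choose $u\bmod\ell$ so that $\leg{u+h_i}{\ell}=\epsilon(\ell^*)$ and $u+h_i\not\equiv1\pmod \ell$ for all $i$. If $\ell\mid P$ there are at least $(\ell-3)/2$ choices, and otherwise Lemma \ref{lem:weil} provides one.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The sieve}

Let $\Pp$ be a set of primes, let $0<\delta\le1$, and let $0<\theta,\xi<1$. Put
\[ \Delta(M,a)=\#\{p\in\Pp:x<p\le2x,\ p\equiv a\ (\mathrm{mod}\ M)\}-\delta\,\frac{\pi(2x)-\pi(x)}{\phi(M)}. \]
For fixed $V$, let $P_V$ be the product of the primes below $x^\xi$ that do not divide $V$. We say that $\Pp$ is \emph{$(\delta,\theta,\xi)$-distributed} in a reduced class $c\bmod V$ if, for each fixed $A$,
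\begin{equation}\label{eq:dist}
\sum_{d\le x^\theta,\ d\mid P_V}|\Delta(Vd,a)|\ll\frac{x}{(\log x)^A}
\end{equation}
uniformly for integers $a\equiv c\pmod V$ coprime to $P_V$. The set of all primes has this property, with $\delta=1$, in two cases:
\begin{enumerate}
\item[(A)] $\theta<1/2$, with $V$ and $\xi$ arbitrary, by the Bombieri--Vinogradov theorem;
\item[(B)] $\theta<21/40$, with $V$ squarefree and $\xi$ small enough in terms of $\theta$, by Stadlmann \cite[Theorem 1]{stadlmann}.
\end{enumerate}

Following \cite{BP}, we sieve the predecessors of our primes as well as the primes. The idea of adding such almost-prime conditions goes back to Pintz \cite{pintz} and to Li and Pan \cite{LP}. What we need in addition is that they cost nothing in the size of $k$, and that $\eta$ below is independent of $V$ and $u$.

\begin{prop}\label{prop:sieve}
Suppose that $k$ is large enough in terms of $\xi$, and that
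\begin{equation}\label{eq:k}
\delta\theta(\log k-3\log\log k)\ge2m.
\end{equation}
There is an $\eta\in(0,\frac14)$, depending only on $m,k,\delta,\theta,\xi$, with the following property. Fix even integers $h_1<\dots<h_k$, a positive integer $V$ divisible by every prime up to $2k$, and an integer $u$ with each $u+h_i$ coprime to $V$. Suppose that $\Pp$ is $(\delta,\theta,\xi)$-distributed in each class $u+h_i\bmod V$. Then for large $x$, at least $x/(\log x)^{2k+1}$ integers $n\equiv u\pmod V$ in $(x-h_1,2x-h_k]$ satisfy all of
\begin{enumerate}
\item[\normalfont(i)] at least $m$ of the $n+h_i$ belong to $\Pp$,
\item[\normalfont(ii)] every prime in $[n+h_1,n+h_k]$ is one of the $n+h_i$,
\item[\normalfont(iii)] every prime $\ell\le x^\eta$ that divides some $n+h_i-1$ also divides $V$,
\item[\normalfont(iv)] if $\theta<1/2$, then no $n+h_i-1$ has a prime factor in $[x^{1/2-\eta},x^{1/2+\eta}]$.
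\end{enumerate}
\end{prop}

We use the form of the sieve developed by Polymath \cite{polymath}. Let $w=\log\log\log x$, let $W$ be the least common multiple of $V$ and the primes up to $w$, and put $B=\frac{\phi(W)}{W}\log x$. For large $x$, the primes dividing $W$ are exactly those up to $w$. Write $\log_xd=\log d/\log x$. Given smooth functions $F_j,G_j$ on $\R$, supported in $[-2,1]$, set
\[ S_R=\sum_{\substack{d_1,\dots,d_\kappa\\e_1,\dots,e_\kappa}}\ \prod_{j=1}^\kappa\frac{\mu(d_j)\mu(e_j)F_j(\log_xd_j)G_j(\log_xe_j)}{[d_j,e_j]}, \]
where the sum is restricted so that $[d_1,e_1],\dots,[d_\kappa,e_\kappa]$ and $WR$ are pairwise coprime.

\begin{lem}\label{lem:euler}
\begin{enumerate}
\item[\normalfont(1)] For fixed $F_j$ and $G_j$, we have $S_1=\big(\prod_j\int_0^\infty F_j'G_j'+o(1)\big)B^{-\kappa}$. The same holds with $\phi([d_j,e_j])$ in the denominators.
\item[\normalfont(2)] If $R$ is prime and $x$ is large, then $S_R\ll B^{-\kappa}$. The implied constant depends only on $\kappa$ and on bounds for the $F_j$, the $G_j$ and their first four derivatives.
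\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemma 4.1]{polymath}. For (2), Fourier inversion applied to $e^tF_j(t)$ gives
\[ F_j(\log_xd)=\int_\R\widehat F_j(v_j)d^{-s_j}\,dv_j,\qquad s_j=\frac{1+iv_j}{\log x},\qquad\widehat F_j(v)\ll(1+|v|)^{-4}. \]
Do the same for $G_j$, with variables $v_j'$ and $s_j'$. Then $S_R$ is the integral, against $\prod_j\widehat F_j(v_j)\widehat G_j(v_j')$, of
\[ \prod_{\ell\nmid WR}\Big(1-\sum_{j=1}^\kappa\big(\ell^{-1-s_j}+\ell^{-1-s_j'}-\ell^{-1-s_j-s_j'}\big)\Big). \]
Put $\sigma=1/\log x$. We have $\sum_{\ell\nmid WR}\ell^{-1-\sigma}=\log B+O(1)$, and this also bounds $\sum_{\ell\nmid WR}|\ell^{-1-s_j-s_j'}|$. Splitting at $\ell=x^{1/(2+|v_j|)}$ shows that
\[ \sum_\ell|\ell^{-1-s_j}-\ell^{-1-\sigma}|\le\sum_\ell\frac{\min\{2,|v_j|\sigma\log\ell\}}{\ell^{1+\sigma}}\le2\log(2+|v_j|)+O(1). \]
Since $|1-y|\le\exp(-\mathrm{Re}\,y+|y|^2/2)$, the Euler product is $O\big(B^{-\kappa}\prod_j(2+|v_j|)^2(2+|v_j'|)^2\big)$. Integrating proves (2).
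\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
\emph{The cutoff function.} For a function $f$ of several variables, let $I(f)=\int f^2$, and let $J_i(f)$ be the integral of $(\int f\,dt_i)^2$ over the remaining variables. We first repeat a calculation of Maynard \cite{maynard}. Let $g(t)=1/t$ on $[1/(k\log k),1/(\log k)^2]$, and let $g=0$ elsewhere. Then
\[ L:=\int g=\int tg^2=\log k-\log\log k,\qquad U:=\int g^2=k\log k-(\log k)^2, \]
and $\int t^2g^2\le(\log k)^{-2}$. For large $k$, a sum of $k-1$ independent random variables with density $g^2/U$ has mean at most $1-2/\log k$ and variance $O((\log k)^{-3})$. By Chebyshev's inequality, it exceeds $1-(\log k)^{-2}$ with probability $O(1/\log k)$. So if $f_0$ is the restriction of $g(t_1)\cdots g(t_k)$ to $t_1+\dots+t_k\le1$, then
\[ \sum_{i=1}^k\frac{J_i(f_0)}{I(f_0)}\ge\frac{kL^2}{U}\Big(1-O\Big(\frac1{\log k}\Big)\Big)>\log k-3\log\log k. \]
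Rescale the support by the factor $\frac\theta2(1-\frac1{2m})$, which multiplies this ratio by the same factor. Next multiply by the indicator function of a tiny cube $[\gamma,2\gamma]^k$ in $k$ new variables, which leaves the ratio unchanged. Finally approximate in $L^2$ by a sum of products of smooth functions supported on small boxes; $I$ and the $J_i$ are continuous under this approximation. In view of \eqref{eq:k}, we obtain a finite sum
\[ f=\sum_\alpha\prod_{j=1}^{2k}f_{\alpha,j}(t_j)\qquad\text{with}\qquad c_0:=\delta\sum_{i=1}^kJ_i(f)-(m-1)I(f)>0. \]
Here $f_{\alpha,j}$ is smooth and supported in $(0,\rho_{\alpha,j})$, where $\rho_{\alpha,j}<\xi$ and $\sum_j\rho_{\alpha,j}<\theta/2$. All these choices depend only on $m,k,\delta,\theta,\xi$. Put $F_{\alpha,j}(t)=\int_t^\infty f_{\alpha,j}$ for $t\ge0$, and extend this to a smooth function supported in $[-1,1]$.

\emph{The weights.} Put $h_{k+i}=h_i-1$ for $1\le i\le k$. The integers $h_1,\dots,h_{2k}$ are distinct, and we take $x$ so large that their differences are less than $w$. Choose $n_0\equiv u\pmod V$ so that no $n_0+h_j$ is divisible by a prime $\ell\le w$ with $\ell\nmid V$. This is possible because such primes exceed $2k$.

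As in \cite{BFTB}, we also attach to each even $h\in[h_1,h_k]\setminus\{h_1,\dots,h_k\}$ its own fixed prime $\ell_h>h_k-h_1+1$ not dividing $V$, and we require $n_0\equiv-h\pmod{\ell_h}$. This is compatible with the previous requirement. Let $\Nn$ be the set of $n\equiv n_0\pmod W$ in $(x-h_1,2x-h_k]$. These $n$ are odd, so for large $x$ they all satisfy (ii). Define
\[ \lambda_F(n)=\sum_{d\mid n,\ (d,W)=1}\mu(d)F(\log_xd),\qquad\nu(n)=\Big(\sum_\alpha\prod_{j=1}^{2k}\lambda_{F_{\alpha,j}}(n+h_j)\Big)^2. \]
With $Z=x/(WB^{2k})$, we claim that
\begin{align}
\sum_{n\in\Nn}\nu(n)&=(I(f)+o(1))Z,\label{eq:S1}\\
\sum_{n\in\Nn,\ n+h_i\in\Pp}\nu(n)&=(\delta J_i(f)+o(1))Z&&(i\le k),\label{eq:S2}\\
\sum_{n\in\Nn,\ \ell\mid n+h_j}\nu(n)&\ll_f\frac{(\log_x\ell)^2}{\ell}Z+x^\theta&&(j\le2k,\ w<\ell\le x).\label{eq:S3}
\end{align}

To prove \eqref{eq:S1}, expand the square. There are $O_f(x^\theta)$ choices of divisors $d_j,e_j$ of the $n+h_j$. A choice contributes only if the $[d_j,e_j]$ are pairwise coprime, and then it confines $n$ to one class modulo $W\prod_j[d_j,e_j]$. Counting each class with error $O(1)$ and using Lemma \ref{lem:euler}(1) gives \eqref{eq:S1}.

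In \eqref{eq:S2} we have $\lambda_{F_{\alpha,i}}(n+h_i)=F_{\alpha,i}(0)=\int f_{\alpha,i}$. Expanding the other factors confines $n+h_i$ to a reduced class modulo $Wd$, where $d=\prod_{j\ne i}[d_j,e_j]$. By Lemma \ref{lem:euler}(1), the main terms add up to
\[ (\delta J_i(f)+o(1))\frac{x}{\phi(W)\log x}B^{1-2k}=(\delta J_i(f)+o(1))Z. \]
For the errors, let $\Aa$ be the set of classes $a$ modulo $VP_V$ with $a\equiv n_0+h_i\pmod W$ and with $a\bmod\ell\in\{h_i-h_j:j\ne i\}$ for each $\ell\in(w,x^\xi)$. For given $d$, the classes that occur are among the $(2k-1)^{\omega(d)}$ reductions of $\Aa$ modulo $Wd$. These reductions have equally many preimages in $\Aa$, and each arises from at most $3^{\omega(d)}$ choices of divisors. So the total error is
\[ \ll x^\theta+\frac1{\#\Aa}\sum_{a\in\Aa}\sum_d(6k)^{\omega(d)}|\Delta(Wd,a)|. \]
Here $Wd/V$ divides $P_V$ and is at most $x^\theta$. By the Cauchy--Schwarz inequality, the trivial bound $\Delta(Wd,a)\ll x/\phi(d)$ and \eqref{eq:dist}, the error is $O(x/(\log x)^A)$ for every fixed $A$. This proves \eqref{eq:S2}.

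The estimate \eqref{eq:S3} is an analogue of \cite[Proposition 4.2]{polymath}. Put $\tau=\log_x\ell$. If $\ell\mid n+h_j$, then $\ell$ divides no other $n+h_{j'}$, and
\[ \lambda_F(n+h_j)=\tau\sum_{d\mid n+h_j,\ (d,W\ell)=1}\mu(d)\widetilde F(\log_xd),\qquad\widetilde F(t)=\frac{F(t)-F(t+\tau)}{\tau}. \]
For $F=F_{\alpha,j}$, the function $\widetilde F$ is supported in $[-2,\rho_{\alpha,j}]$, and it and its first four derivatives are $O_f(1)$. Expanding as for \eqref{eq:S1}, with $W\ell$ in place of $W$, and applying Lemma \ref{lem:euler}(2) with $R=\ell$, we obtain \eqref{eq:S3}.

\emph{Conclusion.} Remove from $\Nn$ every $n$ for which some $n+h_j$, with $j\le2k$, has a prime factor in $(w,x^\eta]$. If $\theta<1/2$, do the same for the range $[x^{1/2-\eta},x^{1/2+\eta}]$. Call the remaining set $\Nn'$; its elements satisfy (ii)--(iv). We take $\eta<1-\theta$, and also $\eta<1/2-\theta$ if $\theta<1/2$. By \eqref{eq:S3}, the total weight removed is then $O_f(\eta Z)+o(Z)$. So if $\eta$ is small enough in terms of $f$ and $c_0$, then for large $x$,
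\[ \sum_{n\in\Nn'}\nu(n)\big(\#\{i\le k:n+h_i\in\Pp\}-(m-1)\big)\ge\tfrac12c_0Z. \]
For $n\in\Nn'$, each $n+h_j$ has at most $2/\eta$ prime factors exceeding $w$, so $\nu(n)\ll1$. Hence $\gg Z$ elements of $\Nn'$ satisfy (i). Since $B\le\log x$ and $W=o(\log x)$, the proposition follows.
\end{proof}

\subsection{The category argument}

We now prove Theorem \ref{thm:main}. As $80/21<3.8096$, we can fix $\theta<21/40$ with $2/\theta<3.8096$, and then $\xi$ as in (B). Take $k=\lceil C_2e^{3.8097m}\rceil$. Proposition \ref{prop:sieve} applies to the set of all primes for squarefree $V$. Let $\eta$ be the number it provides, and put $t=\lceil2/\eta\rceil$.

Apply Lemma \ref{lem:tuple} with $r=0$ and $\epsilon(-3)=-1$. It gives even integers $h_1<\dots<h_k$ with $h_k-h_1\ll k(\log k)^3\ll e^{3.81m}$. For every odd prime $\ell$, the set
\[ \Omega_\ell=\{a\bmod\ell:\ a+h_i\not\equiv0,1\ (\mathrm{mod}\ \ell)\text{ for all }i\} \]
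is nonempty. This follows from the lemma when $\ell\le2k$ (for $\ell=3$, part (1) forces $u+h_i\equiv2$), and it is clear when $\ell>2k$. Thus $\Omega=\prod_{\ell>2}\Omega_\ell$, with the product topology, is a nonempty compact metrizable space.

Let $\Ii$ be an $m$-element subset of $\{1,\dots,k\}$, let $c$ be an odd class modulo $8$, and let $z$ be a natural number. Define $\Omega(\Ii,c,z)$ to be the set of $(a_\ell)\in\Omega$ such that, for every $y$, there is an integer $n>y$ for which
\begin{enumerate}
\item[(a)] $n\equiv c\pmod8$, and $n\equiv a_\ell\pmod\ell$ for all odd $\ell\le y$,
\item[(b)] the numbers $n+h_i$ with $i\in\Ii$ are consecutive primes,
\item[(c)] every integer $q$ with $1<|q|\le y$ that is not $z$-smooth is regular at each of these $m$ primes.
\end{enumerate}
For a given $y$, the requirement involves only finitely many coordinates $a_\ell$. Hence $\Omega(\Ii,c,z)$ is closed.

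\begin{lem}\label{lem:cover}
The sets $\Omega(\Ii,c,z)$ cover $\Omega$.
\end{lem}

\begin{proof}
Fix $(a_\ell)\in\Omega$. For each integer $y\ge2k$, apply Proposition \ref{prop:sieve} with $V=\prod_{\ell\le y}\ell$ and with an odd $u$ congruent to $a_\ell$ modulo each odd $\ell\le y$. By (iii) and the definition of $\Omega_\ell$, the resulting numbers $n+h_i-1$ have no odd prime factor up to $x^\eta$. So if $p=n+h_i$ is prime, $x$ is large, and an integer $q$ with $1<|q|\le y$ is not regular at $p$, then $\ind_p(q)$ has a prime factor exceeding $x^\eta$.

Lemma \ref{lem:rank}, applied to $\{q:1<|q|\le y\}$, has exceptional primes for only $O(x^{1-\eta/2})$ of our $x/(\log x)^{2k+1}$ values of $n$. Take $x$ large in terms of $y$, and choose a nonexceptional value $n_y>y$. Let $\Ii_y$ index the first $m$ primes among the $n_y+h_i$; by (ii) they are consecutive. Let $E_y$ be the set of $q$ with $1<|q|\le y$ that fail to be regular at one or more of them. Then $E_y$ has rank at most $mt^2$, a bound independent of $y$.

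By a diagonal argument, there is a sequence of $y\to\infty$ along which $\Ii_y$ is a fixed set $\Ii$, the class $n_y\bmod8$ is a fixed class $c$, and each integer either lies in $E_y$ for all large $y$ or lies outside $E_y$ for all large $y$. Let $E$ be the set of integers of the first kind. Every finite subset of $E$ lies in some $E_y$, so $E$ has rank at most $mt^2$. A prime dividing an element of $E$ must divide a member of any fixed maximal independent subset of $E$. Therefore, for some $z$, all elements of $E$ are $z$-smooth.

Given $y_0$, we have $E_y\cap[-y_0,y_0]\subset E$ for all large $y$ in the sequence. Then $n_y$ satisfies (a)--(c) with $y_0$ in place of $y$. So $(a_\ell)\in\Omega(\Ii,c,z)$.
\end{proof}

There are only countably many triples $(\Ii,c,z)$. By the Baire category theorem, one of the closed sets $\Omega(\Ii,c,z)$ has nonempty interior. These sets increase with $z$. So after enlarging $z$, we may assume that $z>\max\{16k^24^k,\,h_k-h_1\}$ and that, for certain classes $a_\ell^0\in\Omega_\ell$,
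\begin{equation}\label{eq:open}
\{(a_\ell)\in\Omega:\ a_\ell=a_\ell^0\text{ for all odd }\ell\le z\}\subset\Omega(\Ii,c,z).
\end{equation}
Write $\Ii=\{i_1<\dots<i_m\}$, and put $b_j=h_{i_j}-h_{i_1}$. We show that $z$ and the $b_j$, which depend only on $m$, have the required property.

Let $\Qq$ and $\Qq_1,\dots,\Qq_m$ be as in the theorem. Factor each $q\in\Qq$ as $q=q'\prod_{\ell>z}(\ell^*)^{e_\ell(q)}$, where $q'$ is $z$-smooth. Suppose that $p$ is a prime congruent to $c+h_{i_j}$ modulo $8$ and to $a_\ell^0+h_{i_j}$ modulo each odd $\ell\le z$. By quadratic reciprocity, $\leg{q'}{p}$ is a sign $s_j(q)$ that does not depend on $p$, and for large $p$,
\begin{equation}\label{eq:symbol}
\leg qp=s_j(q)\prod_{\ell>z}\leg p\ell^{e_\ell(q)}.
\end{equation}
Condition ($\dagger$) says that the vectors $(e_\ell(q)\bmod2)_{\ell>z}$, for $q\in\Qq$, are linearly independent over $\F_2$. So for each $j$ there are signs $\sigma_{j,\ell}$ with
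\[ s_j(q)\prod_{\ell>z}\sigma_{j,\ell}^{e_\ell(q)}=\begin{cases}-1&\text{if }q\in\Qq_j,\\ 1&\text{if }q\in\Qq\setminus\Qq_j.\end{cases} \]
For every $\ell>z$, Lemma \ref{lem:weil} gives an $a_\ell\in\Omega_\ell$ with $\leg{a_\ell+h_{i_j}}{\ell}=\sigma_{j,\ell}$ for all $j$. Put $a_\ell=a_\ell^0$ for odd $\ell\le z$.

By \eqref{eq:open}, this point $(a_\ell)$ lies in $\Omega(\Ii,c,z)$. Take $y$ large, and take $n>y$ satisfying (a)--(c). The numbers $p_j=(n+h_{i_1})+b_j$ are consecutive primes. By \eqref{eq:symbol}, the elements of $\Qq_j$ are nonresidues modulo $p_j$, and the other elements of $\Qq$ are residues. No element of $\Qq$ is $z$-smooth, so by (c) all are regular at $p_j$. Thus the elements of $\Qq_j$ are primitive roots modulo $p_j$. Letting $y\to\infty$ completes the proof. \qed

\begin{remark}
Theorem \ref{thm:main} would be false for arbitrary finite sets of primes, even if the $b_j$ could depend on the pattern. Let $m$ be large, and let $\Qq$ consist of the $r$ primes up to $2^{m-1}$. The table of symbols $\leg{q}{p_j}$ is determined by the differences $p_j-p_1$ and by $p_1$ modulo $4\prod_{q\in\Qq}q$. So runs of diameter at most $D$ produce at most $4D^m2^{(m-1)r}$ tables. To produce all $2^{mr}$ we need $D^m\ge2^{r-2}$, and so $\log D\gg2^m/m^2$.
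\end{remark}

\section{Preparation for the proof of Theorem \ref{thm:all}}

From here on we use GRH \cite{ERH}: every nontrivial zero of the Dedekind zeta function of every number field has real part $1/2$. By work of Lagarias and Odlyzko \cite{LO} and Serre \cite[\S2.4 and Proposition 6]{serre}, it has the following consequence.

\begin{prop}\label{prop:cheb}
Let $K/\Q$ be a finite Galois extension, let $R$ be the product of the primes that ramify in $K$, and let $\Cc\subset\Gal(K/\Q)$ be a union of conjugacy classes. For $x\ge2$, the number of unramified $p\le x$ with Frobenius in $\Cc$ is
\[ \frac{\#\Cc}{[K:\Q]}\Li(x)+O\big(\#\Cc\cdot x^{1/2}\log(xR[K:\Q])\big), \]
with an absolute implied constant.
\end{prop}

Hooley's argument \cite{hooley} now gives a replacement for Lemma \ref{lem:rank} that has no exceptional bases.

\begin{lem}\label{lem:hooley}
Fix an integer $q$ with $|q|>1$, and fix $\eta\in(0,\frac14)$. There are $O(x^{1-\eta}\log x)$ primes $p\le2x$ for which $\ind_p(q)$ has a prime factor $\ell>x^\eta$ outside $[x^{1/2-\eta},x^{1/2+\eta}]$.
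\end{lem}

\begin{proof}
If $\ell\mid\ind_p(q)$, then $p$ splits completely in $\Q(\zeta_\ell,q^{1/\ell})$. This field has degree $\ell(\ell-1)$ for large $\ell$, and only primes dividing $\ell q$ ramify in it. By Proposition \ref{prop:cheb}, each $\ell\in(x^\eta,x^{1/2-\eta})$ accounts for $O(x/\ell^2+x^{1/2}\log x)$ primes $p$. The sum over these $\ell$ is $O(x^{1-\eta}\log x)$. If instead $\ell>x^{1/2+\eta}$, then $q$ has order at most $2x^{1/2-\eta}$ modulo $p$. By Lemma \ref{lem:MS} with $t=1$, this happens for $O(x^{1-2\eta})$ primes.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

Condition ($*$) says that there is a homomorphism $\epsilon\colon\Gamma\to\{\pm1\}$ taking the value $-1$ at $-3$ and at every $q\in\Qq$. It also excludes $q=1$, so every $q\in\Qq$ has $|q|>1$. Let $\theta=0.4995$, $\xi=1/2$ and $k=\lceil C_3e^{4.005m}\rceil$, so that \eqref{eq:k} holds with $\delta=1$. Take $V$, $u$ and $h_1,\dots,h_k$ from Lemma \ref{lem:tuple}, using whichever construction gives the smaller diameter. Then
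\[ h_k-h_1\ll2^rk(r+\log k)^3\ll2^rr^3e^{4.01m}, \]
and $h_k-h_1$ is also bounded in terms of $m$ alone. As $\epsilon(-3)=-1$, each $u+h_i$ is $2$ modulo $3$. So no odd prime dividing $V$ divides any $u+h_i-1$.

Apply Proposition \ref{prop:sieve} to the set of all primes, using (A). Let $n$ be one of the integers it produces, let $p=n+h_i$ be prime, and let $q\in\Qq$. The index $\ind_p(q)$ is odd, because $\leg qp=-1$. It divides $p-1$, so by (iii) and (iv) it has no prime factor up to $x^\eta$ or in $[x^{1/2-\eta},x^{1/2+\eta}]$. By Lemma \ref{lem:hooley}, all these indices equal $1$, except for $O(x^{1-\eta}\log x)$ values of $n$. For large $x$, a nonexceptional $n$ therefore exists. By (i) and (ii), the first $m$ primes among the $n+h_i$ form a run of the required kind in $(x,2x]$. \qed

\begin{remark}
One can avoid GRH by using Lemma \ref{lem:rank} in place of Lemma \ref{lem:hooley}. The conclusion of Theorem \ref{thm:all} then holds after deleting from $\Qq$ a subset of rank $O_m(1)$.
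\end{remark}

\section{Proof of Theorem \ref{thm:any}}

Since $p_0>3$, every $q\in\Qq$ has $|q|>1$. Define $\epsilon$ on $\Gamma$ by the Legendre symbol modulo $p_0$, so that $\epsilon(q)=-1$ for all $q\in\Qq$. If $p_0\equiv2\pmod3$, then also $\epsilon(-3)=-1$. In that case ($*$) holds, and Theorem \ref{thm:all} applies. So suppose that $p_0\equiv1\pmod3$, which means that $\epsilon(-3)=1$.

Let $K$ be generated over $\Q(\zeta_3)$ by the real cube roots of the elements of $\Qq$. The group $H=\Gal(K/\Q(\zeta_3))$ is an elementary abelian $3$-group of order at most $3^r$. Complex conjugation acts on it by inversion, so $H$ is the commutator subgroup of $\Gal(K/\Q)$. Thus $\Q(\zeta_3)$ is the largest subfield of $K$ that is abelian over $\Q$.

Let $\Cc$ be the set of elements of $H$ that move every one of these cube roots. It is a union of conjugacy classes of $\Gal(K/\Q)$, and it contains the Frobenius class of $p_0$. Hence $\delta:=\#\Cc/\#H\ge3^{-r}$. Let $\Pp$ be the set of primes not dividing $3\prod_{q\in\Qq}q$ whose Frobenius lies in $\Cc$. These are the primes $p\equiv1\pmod3$ modulo which no element of $\Qq$ is a cube.

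If $3\mid M$, then $K\cap\Q(\zeta_M)=\Q(\zeta_3)$, so $K(\zeta_M)$ has degree $\#H\cdot\phi(M)$. If $a\equiv1\pmod3$ is coprime to $M$, then exactly $\#\Cc$ automorphisms of $K(\zeta_M)$ restrict to an element of $\Cc$ and send $\zeta_M$ to $\zeta_M^a$. Proposition \ref{prop:cheb}, applied to $K(\zeta_M)$ and to $\Q$, gives $\Delta(M,a)\ll_{\Qq}x^{1/2}\log x$ for such $M\le x$. So $\Pp$ is $(\delta,0.4995,\frac12)$-distributed in every reduced class $c\bmod V$ with $3\mid V$ and $c\equiv1\pmod3$.

Take $k=\lceil C_3\exp(4.005\cdot3^rm)\rceil$, so that \eqref{eq:k} holds. Lemma \ref{lem:tuple} gives $V$, $u$ and $h_1,\dots,h_k$ with each $u+h_i\equiv1\pmod3$ and
\[ h_k-h_1\ll2^rk(r+\log k)^3\ll\exp(5\cdot3^rm). \]
Apply Proposition \ref{prop:sieve} to $\Pp$. If $p=n+h_i\in\Pp$ and $q\in\Qq$, then $q$ is neither a square nor a cube modulo $p$, so $\ind_p(q)$ is coprime to $6$. By Lemma \ref{lem:tuple}(2), together with (iii) and (iv), this index has no prime factor in $(3,x^\eta]$ or in $[x^{1/2-\eta},x^{1/2+\eta}]$. Lemma \ref{lem:hooley} shows that all these indices equal $1$, except for $O(x^{1-\eta}\log x)$ values of $n$. Any remaining $n$ gives $m$ primes in $(x,2x]$ as required. \qed

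\end{document}
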